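\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\title{Singular solutions and infinite multiplicity for polyharmonic equations in the conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for $(-\Delta)^mu=\lambda f(u)$ in the unit ball of $\R^{2m}$, $m\ge2$, with $f$ superexponential. Under limit conditions on $f$ that involve no rate of convergence, we construct a singular solution and determine its behavior at the origin. When $f$ is supercritical for Adams' inequality, every radial singular solution has this behavior, and the curve of regular solutions crosses its parameter value infinitely often. Under two further derivative bounds, the singular solution is unique and the curve converges to it. Thus the Joseph--Lundgren diagram occurs in every order for $e^{u^p}$, $p>2$, and for iterated exponentials. The proof extends a terminal-value energy method of Fujishima, Ioku, Ruf, and Terraneo from second order to order $2m$, and from small corrections to large ones.
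\end{abstract}

\section{Introduction}

Let $m\ge2$ and let $B_1$ be the unit ball of $\R^{2m}$. We consider
\begin{equation}\label{P}
(-\Delta)^mu=\lambda f(u)\ \text{ in }B_1,\qquad
u=\partial_\nu u=\dots=\partial_\nu^{m-1}u=0\ \text{ on }\partial B_1,
\end{equation}
where $\lambda>0$ and $f$ grows faster than every exponential. A \emph{regular solution} is a nonnegative solution in $C^{2m}(\overline B_1)$. A \emph{singular solution} is an unbounded nonnegative radial function $u\in C^{2m}(\overline B_1\setminus\{0\})$ with $u,f(u)\in L^1(B_1)$ which satisfies the boundary conditions and solves the equation in $\mathcal D'(B_1)$. We ask whether singular solutions exist and how they organize the regular ones.

The model for the answer is the theorem of Joseph and Lundgren \cite{JL} on $-\Delta u=\lambda e^u$ in a ball of dimension $3\le N\le9$. There the regular solutions form a curve which converges to a singular solution and oscillates around its parameter $\lambda_*$, so that infinitely many solutions exist at $\lambda_*$. For the bilaplacian in dimensions $N\ge5$, singular solutions and multiplicity were studied in \cite{AGGM,FGK,DFG}. Those works use the scale invariance of $e^u$ or of a power to obtain an autonomous system. In the conformal dimension $2m$ these nonlinearities are subcritical, and Adams' inequality \cite{Ad} puts the threshold at $e^{u^2}$. The higher order theory in this dimension has dealt with growth up to the threshold; see \cite{MR} for a priori bounds and \cite{MS} for quantization.

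Beyond the threshold, the available results concern $m=1$. Atkinson and Peletier \cite{AP} and McLeod and McLeod \cite{MM} began the study of large radial solutions, and \cite{MM} describes their bouncing behavior. Fujishima, Ioku, Ruf, and Terraneo \cite{FIRT25} constructed singular solutions under a rate condition on $f$. Kumagai \cite{Ku} obtained infinitely many turning points. Naimen \cite{Na1,Na2} and Kikuchi and Kumagai \cite{KK} proved infinite oscillation of the bifurcation curve. Recently the rate condition was removed in \cite{FIRT26} by an energy estimate for terminal-value problems, and that paper is our starting point. For $m\ge2$, neither a singular solution nor infinite multiplicity seems to be known, even for $\Delta^2u=\lambda e^{u^3}$ in $\R^4$. We obtain both for all $m$.

We make the following assumptions.
\begin{description}
\item[$(f_1)$] $f\in C^1([0,\infty))$ is $C^2$ near infinity, $f(0)>0$, $f'>0$ on $(0,\infty)$, and $F(s):=\int_s^\infty d\tau/f(\tau)<\infty$.
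\end{description}
Use $w=-\log F(s)$ as a variable and put $b(w)=1-f'(s)F(s)$.
\begin{description}
\item[$(f_2)$] As $w\to\infty$, $b(w)\to0$ and $w^2b'(w)\to-\beta$ for some $\beta\in(0,1]$.
\end{description}
This is condition $(f_2)$ of \cite{FIRT25,FIRT26}, with $\beta=1/B$. For $e^{s^p}$ one has $\beta=1-1/p$, so supercritical growth corresponds to $\beta>1/2$. We write $r=|x|$, and $\simeq$ indicates a ratio tending to one.

\begin{theorem}\label{T1}
Assume $(f_1)$ and $(f_2)$. For some $\lambda_*>0$, problem \eqref{P} has a singular solution $u_*$ such that, as $r\to0$,
\begin{equation}\label{asy}
F(u_*)\simeq\frac{2m\lambda_*}{\beta\,4^m(m!)^2}\,r^{2m}\log\frac1r,
\qquad -r\,\partial_ru_*\simeq2m\,f(u_*)F(u_*).
\end{equation}
\end{theorem}

For continuous nondecreasing $f\ge0$, bounded positive solutions of \eqref{P} are radial \cite{BGW}. Here they form a single curve.

\begin{proposition}\label{curve}
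Assume $(f_1)$. For each $\alpha>0$ there is exactly one pair $(\lambda(\alpha),u_\alpha)$ such that $u_\alpha$ is a regular solution with $\lambda=\lambda(\alpha)$ and $u_\alpha(0)=\alpha$. The pair depends continuously on $\alpha$, and $\lambda(\alpha)\to0$ as $\alpha\to0$.
\end{proposition}

The main result describes the other end of this curve. Its last assertion uses one more hypothesis.
\begin{description}
\item[$(f_*)$] $b$ is $C^3$ near infinity, $b''(w)=O(w^{-3})$, and $b'''(w)=O(w^{-4})$.
\end{description}

\begin{theorem}\label{T2}
Assume $(f_1)$ and $(f_2)$ with $\beta>1/2$.
\begin{enumerate}
\item[(i)] Every singular solution $(\lambda_*,u_*)$ satisfies \eqref{asy} and belongs to $H^m_0(B_1)$.
\item[(ii)] Every sequence $\alpha_j\to\infty$ has a subsequence along which $(\lambda(\alpha_j),u_{\alpha_j})$ converges in $(0,\infty)\times C^{2m}_{\rm loc}(\overline B_1\setminus\{0\})$ to a singular solution.
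\item[(iii)] For every singular solution $(\lambda_*,u_*)$, the function $\lambda(\alpha)-\lambda_*$ takes both signs in every neighborhood of $\alpha=\infty$. Hence \eqref{P} has infinitely many regular solutions at $\lambda_*$, and their number tends to infinity as $\lambda\to\lambda_*$.
\item[(iv)] If $(f_*)$ also holds, there is exactly one singular solution $(\lambda_*,u_*)$, and $(\lambda(\alpha),u_\alpha)$ converges to it as $\alpha\to\infty$.
\end{enumerate}
\end{theorem}

By (ii) and (iii), the parameters of singular solutions fill exactly the interval $[\liminf\lambda(\alpha),\limsup\lambda(\alpha)]$, the limits being taken as $\alpha\to\infty$. We do not know whether this interval can be nontrivial when $(f_*)$ fails.

\begin{corollary}\label{cor}
Let $f(s)=e^{s^p}$ with $p>2$, or let $f$ be the $n$-fold iterate of the exponential with $n\ge2$. For every $m\ge2$, problem \eqref{P} has a unique singular solution $(\lambda_*,u_*)$, and $\lambda(\alpha)$ converges to $\lambda_*$ while oscillating around it infinitely often.
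\end{corollary}

We now outline the proofs. The approximate solution comes from the transformation of \cite{FI}, as in \cite{FIRT25}. From \cite{FIRT26} we take three ideas: to divide the correction by $fF$, to prescribe zero data at a finite terminal point, and to use an energy with a cross term whose estimate does not depend on that point. Two difficulties arise.

First, the equation of order $2m$ has exponentially growing and decaying modes, and its Hamiltonian is indefinite. We write the Pohozaev identity (see \cite{PS} for the general form) through the Green function. The higher order terms then combine into one nonnegative quantity, and the energy becomes coercive.

Second, regular solutions bounce far away from the approximate solution, so the range $|y|\le1$ used in \cite{FIRT26} for the normalized correction $y$ is too small. We construct an energy which works in the range $-2t\le y\le\log t+C$, where $t$ is the Emden--Fowler variable. It traps the solution there when $\beta>1/2$.

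Oscillation then follows by counting intersections, as in \cite{Mi,Na1,KK}. The counting rests on the classical variation-diminishing argument for two-term equations \cite{El}.

Section~\ref{S2} proves the theorems and Proposition~\ref{curve}. Section~\ref{S3} verifies the hypotheses for explicit nonlinearities and proves Corollary~\ref{cor}.

\section{Proofs of the main results}\label{S2}

Unless a dependence on $\alpha$ or on particular solutions is evident, constants depend only on $m$ and $f$. The threshold $t_0$ is increased finitely many times. In Sections~\ref{S21} and~\ref{S22}, all $o(\cdot)$ terms refer to $t\to\infty$ and are uniform over the functions considered.

\subsection{The integral equation and coefficient estimates}\label{S21}

Put
\begin{equation}\label{var}
t=\log\frac{4^m(m!)^2}{\lambda r^{2m}},\qquad T=\log\frac{4^m(m!)^2}{\lambda},\qquad
a_j=\frac jm,\qquad A=\prod_{j=1}^{m-1}(1-a_j^{-2}\partial_t^2).
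\end{equation}
Since $\Delta^mr^{2z}=4^mz^2\prod_{j=1}^{m-1}(z^2-j^2)\,r^{2z-2m}$, the radial problem becomes
\[
-(Au)''=e^{-t}f(u)\quad(t>T),\qquad u(T)=\dots=u^{(m-1)}(T)=0.
\]
Let $k$ be the convolution of the probability densities $a_je^{-a_jt}1_{t>0}$, $1\le j\le m-1$, and let $U(t)=\int_{-\infty}^tk$. Then $k(t)+1-U(t)\le Ce^{-t/m}$ for $t>0$. Given $\mu_\infty\ge0$ and an integrable $q\ge0$ vanishing for $t<T$, define
\begin{equation}\label{rep}
\mu(t)=\mu_\infty+\int_t^\infty q,\qquad
z_m(t)=\int_0^\infty k(\tau)\mu(t+\tau)\,d\tau,\qquad
u(t)=\int_T^tU(t-\zeta)z_m(\zeta)\,d\zeta .
\end{equation}
The function $z_m$ is a member of the chain
\begin{equation}\label{chain}
z_0=u,\quad z_1=u',\quad z_{j+1}=z_j+\frac{z_j'}{a_j},\quad
z_{m+j}=z_{m+j-1}-\frac{z_{m+j-1}'}{a_j}\quad(1\le j\le m-1),
\end{equation}
which ends with $z_{2m-1}=(Au)'=\mu$. Each of $z_0,\dots,z_{m-1}$ is obtained from its successor by integrating against a positive kernel, starting from the value $0$ at $T$. Each of $z_m,\dots,z_{2m-2}$ is an average of its successor over later times. In particular $0\le z_j\le\mu(T)$ for $1\le j\le2m-1$.

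If $\mu_\infty=0$ and $q$ has compact support, then $u$ is a polynomial in $r^2$ near the origin. By monotone convergence, \eqref{rep} with $\mu_\infty=0$ is therefore the Green operator of \eqref{P} on radial functions. Thus the regular and singular solutions are exactly the solutions of \eqref{rep} with $\mu_\infty=0$ and $q=e^{-t}f(u)1_{t>T}\in L^1$.

Let $R=u-Au$ and $\bar q(t)=\int e^{-|t-\tau|/m}q(\tau)\,d\tau$. The function $R$ is a linear combination of the functions $v_j=\prod_{i\ne j}(1-a_i^{-2}\partial_t^2)u''$. These are bounded by $C\mu(T)$ and solve $v_j-a_j^{-2}v_j''=-q$. Hence
\begin{equation}\label{R}
R=K*q+\sum_{j=1}^{m-1}c_je^{-a_j(t-T)},\qquad
|R|+|R'|\le C\bar q+C\mu(T)e^{-(t-T)/m},
\end{equation}
where $K$ is a fixed linear combination of the $e^{-a_j|t|}$ and $|c_j|\le C\mu(T)$. Note that $R'=u'-\mu$.

Next set $H=fF$, $\Phi(s)=\int_0^sf$ and $\gamma=1-\beta$. For large $t$ define
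\[
F(\phi(t))=\frac t\beta e^{-t},\qquad h(t)=H(\phi(t)),\qquad g=-\phi''.
\]
We also use the functions $V(y)=e^y-1-y$ and $S(y)=y(e^y-1)$, which satisfy $0\le V\le S$.

\begin{lemma}\label{coef}
For large $s$, $H$ is decreasing and $\Phi\simeq Hf$. Moreover,
\begin{equation}\label{c0}
\phi'=h\Big(1-\frac1t\Big),\quad \frac{h'}h\simeq-\frac\beta t,\quad
g\simeq\frac{\beta h}t,\quad g'\simeq-\frac{\beta(1+\beta)h}{t^2},\quad \frac{th}\phi\to\gamma .
\end{equation}
Uniformly for $s=\phi+hy\ge0$ with $y\le t^{1/3}$,
\begin{gather}
e^{-t}f(s)=\frac{\beta h}t\big(e^y+o(1+e^y)\big),\qquad
e^{-t}\Phi(s)=\frac{\beta h^2}t\big(e^y+o(1+e^y)\big),\label{c1}\\
e^{-t}\int_\phi^s(\phi'f'-f)=\frac{\beta h^2}{t^2}\Big(\beta ye^y-(1+2\beta)(e^y-1)+o(1+S(y))\Big).\label{c2}
\end{gather}
If $|y|\le t^{1/3}$, then $H(s)=h\,(1-(\beta+o(1))y/t)$. If $y\le-t^{1/3}$, then $e^{-t}f(s)\le he^{-t^{1/3}}$ and $e^{-t}\Phi(s)\le h^2e^{-t^{1/3}}$.
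\end{lemma}

\begin{proof}
Integrating $b'$ gives $b\simeq\beta/w$. We have
\[
\frac{dw}{ds}=\frac1H,\qquad H'=-b,\qquad f=He^w,\qquad \frac{f'}f=\frac{1-b}H,\qquad (Hf)'=(1-2b)f .
\]
The first two assertions follow. Along $\phi$ we have $w=t+\log(\beta/t)$. Thus $e^{-t}f(\phi)=\beta h/t$, $h'=-bh(1-1/t)$, and $g=h\,(b(1-1/t)^2-t^{-2})$. Differentiation and l'H\^opital's rule give \eqref{c0}.

As long as $|w(s)-w(\phi)|\le2t^{1/3}$, we have $b\simeq\beta/t$. This gives the expansion of $H(s)$, and then $w(s)-w(\phi)=y+O(y^2/t)$. So the whole range $|y|\le t^{1/3}$ is covered, and there
\[
\frac{f(s)}{f(\phi)}\simeq e^y,\qquad
\phi'\,\frac{f'(s)}{f(s)}-1=\frac{-1-\beta+\beta y+o(1+|y|)}t .
\]
These formulas give \eqref{c1} and, after integration in $y$, \eqref{c2}. For $y\le-t^{1/3}$, the last two bounds follow from the monotonicity of $f$ and $\Phi$. They show that \eqref{c1} and \eqref{c2} persist in that range.
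\end{proof}

We treat two kinds of functions of the form \eqref{rep} together. In both cases $q=e^{-t}f(u)1_{T<t<M}$.
\begin{itemize}
\item For a \emph{solution}, $M=\infty$ and $\mu_\infty=0$.
\item For a \emph{terminal solution}, $t_0\le M<\infty$, $\mu_\infty=\phi'(M)$ and $u(M)=\phi(M)$.
\end{itemize}
The normalized correction is $y=(u-\phi)/h$.

The kernel of \eqref{rep} is $G(t,\tau)=\int_T^\infty U(t-\zeta)U(\tau-\zeta)\,d\zeta$. It is symmetric, and
\[
\partial_1G\ge0,\qquad \partial_1G+\partial_2G=U(t-T)U(\tau-T),\qquad
\partial_1G(t,\tau)\le1-U(t-\tau)\quad(\tau<t).
\]
Define
\[
\tilde\mu(t)=\mu_\infty+\int_t^\infty U(\tau-T)q(\tau)\,d\tau,\qquad
X(t)=\int_t^\infty\!\!\int_T^t\partial_1G(\tau,\tau')q(\tau')q(\tau)\,d\tau'd\tau .
\]
Then $0\le X\le C\bar q^{\,2}$. Symmetrizing the double integral over $(t,M)^2$ gives
\[
\int_t^Mqu'=\tfrac12(\tilde\mu(t)^2-\mu_\infty^2)+X(t).
\]
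Since $qu'=(e^{-t}\Phi(u))'+e^{-t}\Phi(u)$ on $(T,M)$, we obtain the Pohozaev identity
\begin{equation}\label{poh}
\Pi(t):=\frac{\tilde\mu^2}2+X+e^{-t}\Phi(u)=\Pi(M)+\int_t^Me^{-\tau}\Phi(u)\,d\tau .
\end{equation}
For a solution $\Pi(\infty)=0$, because $\Phi\le Cf$ and $q\in L^1$. For a terminal solution $X(M)=0$ and $\Pi(M)\le Ch(M)^2$.

\begin{lemma}\label{apr}
Every solution or terminal solution satisfies $T\ge-C$ and $\mu(T)\le C$. For $\max\{T,t_0\}\le t\le M$,
\begin{equation}\label{ap1}
\mu+q+\bar q\le Ch,\qquad y\le\log t+C,
\end{equation}
and
\begin{equation}\label{ap2}
y\le-\phi/h+C\sqrt t\qquad\text{if }t-T\le\sqrt t.
\end{equation}
For a solution, also $\Pi\le(1+o(1))h\mu+o(h^2)$.
\end{lemma}

\begin{proof}
We have $M\ge T+2$. Otherwise $q\le Ch(M)/M$, so $u(M)\le2\mu(T)\le Ch(M)<\phi(M)$. As $u$ increases, $q(\tau)\le e\,q(\tau+1)$ on $(T,T+1)$, and hence $\mu\le C\tilde\mu$ on $[T,M]$. Now \eqref{poh} and $\Phi\le Cf$ give $\mu(T)^2\le C+C\mu(T)$. Thus $\mu(T)\le C$. Since $\mu(T)\ge cf(0)e^{-T}$, also $T\ge-C$.

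Fix a large $t$ and let $s=\phi(t)-h(t)t^{1/3}$. Where $u(\tau)\ge s$, we have $\Phi(u)\le(1+o(1))h(t)f(u)$. Elsewhere $e^{-\tau}\Phi(u)\le e^{t-\tau}h(t)^2e^{-t^{1/3}}$. Therefore
\[
\Pi(t)\le\Pi(M)+(1+o(1))h\mu+o(h^2).
\]
Since $\mu^2\le C\Pi$, we get $\mu\le Ch$ and $\Pi\le Ch^2$. Then $e^{-t}\Phi(u)\le Ch^2$, so \eqref{c1} and monotonicity give $y\le\log t+C$ and $q\le Ch$. The bound on $\bar q$ follows from $h(t/2)\le Ch(t)$ and $\mu(T)\le C$. Finally, if $t-T\le\sqrt t$, then $u(t)\le\mu(T)\sqrt t\le Ch(t)\sqrt t$.
\end{proof}

\subsection{Energy estimates uniform in the terminal point}\label{S22}

Call $t\in[t_0,M]$ \emph{interior} if $t-T\ge\sqrt t$. At interior points, $\mu-\tilde\mu$ and the last term of \eqref{R} are $O(e^{-\sqrt t/m})$, which is negligible in all that follows. A dot denotes $t\,d/dt$. Put
\[
P=\frac{\mu-\phi'}h,\qquad \omega=Au-\phi=hy-R,\qquad\text{so that }\ \omega'=hP,
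\]
and
\[
\cA=P^2+\frac X{h^2}+\frac{V(y)}t,\qquad \cD=P^2+\frac X{h^2}+\frac{S(y)}t .
\]
The basic energy is
\[
E_0=\frac{W-e^{-t}\Phi(\phi)-g\omega}{h^2},\qquad W=\Pi-\phi'\mu+\frac{(\phi')^2}2 .
\]

\begin{lemma}\label{en}
At interior points, $|R|\le Ch$ and
\begin{gather}
\frac{|R|}{ht}=o(\cA+t^{-1}),\qquad \frac{(1+e^y)|R|}{ht}=o(\cD+t^{-1}),\label{Rs}\\
E_0=\frac{P^2}2+\frac X{h^2}+\frac{\beta V}t+o(\cA+t^{-1}),\label{E0}\\
\dot E_0=\beta P^2+\frac{2\beta X}{h^2}+\frac\beta t(\beta S-V)+o(\cD+t^{-1}).\label{dE0}
\end{gather}
\end{lemma}

\begin{proof}
Up to the negligible error, $W=\frac12h^2P^2+X+e^{-t}\Phi(u)$. By \eqref{c1} and \eqref{ap1}, $e^{-t}\Phi(u)=hq+o(h^2)$. Hence
\[
hq\le W+o(h^2),\qquad W\le Ch^2\cA+o(h^2),\qquad
W'=-e^{-t}\Phi(u)+\phi'q+ghP=o(h^2).
\]
For each fixed $\ell$, it follows that $h(t)q(\tau)\le W(t)+o(h(t)^2)$ when $|\tau-t|\le\ell$. By Lemma~\ref{apr}, the remaining $\tau$ contribute at most $Che^{-\ell/m}+o(h)$ to $\bar q(t)$. Since $\ell$ is arbitrary, \eqref{R} yields
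\[
|R|/h\le C\cA+o(1),\qquad |R|/h\le C .
\]
This gives the first estimate in \eqref{Rs}. For the second, use the first when $y\le\ell$. When $y\ge\ell\ge1$, use $|R|\le Ch$ and $1+e^y\le CS/\ell$.

Now \eqref{E0} follows from \eqref{c0}, \eqref{c1} and \eqref{Rs}. Next, $\Pi'=-e^{-t}\Phi(u)$, $\mu'=-q$ and $\omega'=\mu-\phi'$ give the exact identity
\[
(h^2E_0)'=e^{-t}\int_\phi^u(\phi'f'-f)-g'\omega .
\]
By \eqref{c0}, \eqref{c2} and \eqref{Rs},
\[
\frac t{h^2}(h^2E_0)'=\frac\beta t\big(\beta S-(1+2\beta)V\big)+o(\cD+t^{-1}).
\]
Adding $-2(\dot h/h)E_0=(2\beta+o(1))E_0$ proves \eqref{dE0}.
\end{proof}

\begin{lemma}[Terminal estimates]\label{term}
There are $t_0,\nu,C>0$ and a nonincreasing function $\eps(t)\to0$ with the following properties.
\begin{enumerate}
\item[(a)] Every terminal solution has $T\le t_0$ and $t\cA(t)\le\eps(t)$ on $[t_0,M]$.
\item[(b)] Let $\beta>1/2$. Suppose that a solution satisfies $y(L)\ge-L^{1/3}$ at some $L\ge\max\{T,t_0\}$. Then $T\le t_0$. Moreover, every $t\in[t_0,L]$ is interior and satisfies
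\[
y(t)\ge-2t,\qquad \cA(t)\le C(t/L)^\nu+\eps(t)/t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $[t_1,M]$ be the largest subinterval of $[\max\{T,t_0\},M]$ ending at $M$ on which $y\ge-t$. Since $th/\phi\to\gamma<1$, all its points are interior by \eqref{ap2}. There Lemma~\ref{en} gives, for a small $\nu>0$,
\[
(tE_0)^{\textstyle\cdot}=t\Big[\big(\beta+\tfrac12\big)P^2+(1+2\beta)\frac X{h^2}+\frac{\beta^2S}t\Big]+o(t\cD+1)\ge\nu\,tE_0-o(1).
\]
At $M$ we have $P=y=X=0$, so $ME_0(M)=o(1)$. Multiply the inequality by $t^{-\nu-1}$ and integrate up to $M$. Together with \eqref{E0}, this gives $t\cA\le\eps(t)$ on $[t_1,M]$. For large $t_0$ this excludes $y(t_1)=-t_1$. Hence $t_1=t_0>T$.

(b) Now $\gamma<1/2<\beta$. Fix $\theta\in(\gamma,\beta)$ so close to $\beta$ that
\[
\kappa:=\beta(\theta-\gamma)-2\theta\gamma(\beta-\gamma)>0 .
\]
This is possible because $\kappa=\beta(\beta-\gamma)(1-2\gamma)$ when $\theta=\beta$. Define
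\begin{equation}\label{E}
\xi=\frac\omega{th},\qquad E=E_0-\theta P\xi+\frac{\theta(\beta-\gamma)}2\,\xi^2 .
\end{equation}
Let $[t_1,L]$ be the largest subinterval of $[\max\{T,t_0\},L]$ ending at $L$ on which $y\ge-2t$. Since $\gamma<1/2$, all its points are interior by \eqref{ap2}. We work on this interval.

We have $\xi=y/t+O(1/t)$. If $|y|\le t^{1/3}$, then $\xi^2=o(1/t)$. If $-2t\le y\le-t^{1/3}$, then $|y|\simeq V(y)$. In view of \eqref{ap1}, these cases are exhaustive, so
\begin{equation}\label{xi}
\xi^2\le2V/t+o(\cA+t^{-1}).
\end{equation}
Complete the square in \eqref{E} and use $\theta(\theta-\beta+\gamma)\le\beta\gamma$. This gives
\begin{equation}\label{low}
E\ge\frac{(P-\theta\xi)^2}2+\frac X{h^2}+\frac{\beta^2V}t-o(\cA+t^{-1}),
\end{equation}
and consequently
\begin{equation}\label{equiv}
c\cA-o(t^{-1})\le E\le C\cA+o(t^{-1}).
\end{equation}
From \eqref{c0} and \eqref{c1},
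\begin{equation}\label{sys}
\dot\xi=P-\gamma\xi+o(|\xi|),\qquad \dot P=\beta(1-e^y)+\beta P+o(1+e^y+|P|).
\end{equation}
By \eqref{Rs} and \eqref{xi}, it follows that
\begin{equation}\label{vir}
(P\xi)^{\textstyle\cdot}=P^2-\frac{\beta S}t+(\beta-\gamma)P\xi+o(\cD+t^{-1}).
\end{equation}
The terms in $P\xi$ cancel in $\dot E$, and we find
\[
\dot E=(\beta-\theta)P^2+\frac{2\beta X}{h^2}+\frac\beta t\big((\beta+\theta)S-V\big)-\theta\gamma(\beta-\gamma)\xi^2+o(\cD+t^{-1}).
\]
By $V\le S$ and \eqref{xi}, the third and fourth terms together are at least $\kappa S/t-o(\cD+t^{-1})$. Thus
\begin{equation}\label{dE}
c\cD-o(t^{-1})\le\dot E\le C(\cD+t^{-1}).
\end{equation}
In particular $\dot E\ge\nu E-o(t^{-1})$ for a small $\nu>0$.

At $L$ we have $|y|\le L^{1/3}$, so $E(L)=W/h^2+o(1)$. The last assertion of Lemma~\ref{apr} gives $E(L)\le\frac12+o(1)$. Integration yields
\[
E(t)\le\big(\tfrac12+o(1)\big)(t/L)^\nu+o(t^{-1})\qquad(t_1\le t\le L).
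\]
If $y(t_1)=-2t_1$, then \eqref{low} gives $E(t_1)\ge2\beta^2-o(1)$. As $2\beta^2>1/2$, this is impossible for large $t_0$. Hence $t_1=t_0>T$, and \eqref{equiv} finishes the proof.
\end{proof}

\subsection{Construction and asymptotics of singular solutions}\label{S23}

\begin{lemma}\label{exist}
A terminal solution exists for every $M\ge t_0$. A solution with $u(\infty)=\alpha$ exists for every $\alpha>0$.
\end{lemma}

\begin{proof}
In the first case set $\alpha=\phi(M)$ and $\mu_\infty=\phi'(M)$. In the second set $M=\infty$ and $\mu_\infty=0$. Let $T_0<M$, and let $v\in C([T_0,M])$ satisfy $0\le v\le\alpha$. Define $z_m$ on $[T_0,\infty)$ by \eqref{rep} with $q=e^{-t}f(v)1_{t<M}$. Its values on $[T,\infty)$ do not change if $q$ is cut off below $T$.

The number $u(M)=\int_T^MU(M-\zeta)z_m(\zeta)\,d\zeta$ is continuous and strictly decreasing in $T$, and it tends to $0$ as $T\to M$. We have $z_m\ge\mu_\infty>0$ in the first case and $z_m\ge cf(0)e^{-t}$ in the second. So $T_0$ can be fixed, independently of $v$, such that $u(M)>\alpha$ for $T=T_0$. Choose the unique $T$ with $u(M)=\alpha$, and extend $u$ by zero to $[T_0,T]$.

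The map $v\mapsto u$ is continuous and preserves $0\le v\le\alpha$. It is compact, since $0\le u'\le C$, and $u'\le Ce^{-t/m}$ when $M=\infty$; here $C$ depends on $M$ and $\alpha$. Schauder's theorem gives a fixed point.
\end{proof}

We use the following compactness observation twice. Consider solutions, or terminal solutions with $M_j\to\infty$, such that $T_j\le t_0$. By Lemma~\ref{apr}, along a subsequence $T_j\to T$, and $u_j$ and $\mu_j$ converge locally uniformly. The bound $\mu_j\le Ch$ shows that the limit has $\mu_\infty=0$. By dominated convergence in \eqref{rep}, the limit is a solution. In the original variables, \eqref{chain} gives convergence in $C^{2m}_{\rm loc}(\overline B_1\setminus\{0\})$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Apply this observation to terminal solutions with $M_j\to\infty$. By Lemma~\ref{term}(a), the limit satisfies $tP^2+V(y)\to0$. Then $\bar q=O(h/t)$, and \eqref{R} gives
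\begin{equation}\label{small}
u=\phi+o(h),\qquad \mu=\phi'+o(ht^{-1/2}),\qquad u'=\phi'+o(ht^{-1/2}).
\end{equation}
Hence $u\to\infty$, $F(u)\simeq te^{-t}/\beta$ and $u'\simeq H(u)$. By \eqref{var}, this is \eqref{asy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(i) and (ii)]
For a solution, let $L$ be the supremum of the points $t\ge\max\{T,t_0\}$ with $y(t)\ge-t^{1/3}$. If there are none, put $L=\max\{T,t_0\}$. Suppose that $L<\infty$. Then $q\le he^{-t^{1/3}}$ for $t>L$. Since $z_m\le\mu$,
\[
u(\infty)-u(L)=\int_T^\infty(1-U(L-\zeta))z_m(\zeta)\,d\zeta\le C\mu(T)+\int_L^\infty\mu\le C .
\]
If there are no such points, then $u(L)\le C$, so $u(\infty)\le C$. Otherwise $y(L)=-L^{1/3}$ and $u(\infty)\le\phi(L)+C$.

For a singular solution it follows that $L=\infty$. Apply Lemma~\ref{term}(b) at terminal points tending to infinity. We get $t\cA\to0$, hence \eqref{small} and \eqref{asy}. Also $z_j\le Ch$ for $j\ge1$ and large $t$, so $r^m|\nabla^mu|\le Ch$ near the origin. Since $\beta>1/2$, the function $h^2$ is integrable at infinity, and therefore $u\in H^m_0(B_1)$.

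For a regular solution $L<\infty$, because $y\le-t$ for large $t$. The bound above shows that $L\to\infty$ as $u(\infty)=\alpha\to\infty$. Lemma~\ref{term}(b) gives $T\le t_0$, so the compactness observation applies. Every limit satisfies $tP^2+V(y)\le\eps(t)$ and is therefore singular.
\end{proof}

\subsection{Intersections and the bifurcation curve}\label{S24}

Let $(T_1,u_1)$ and $(T_2,u_2)$ be two different solutions with $T:=T_1\ge T_2$. Put $\eta=u_2-u_1$ on $[T,\infty)$. In this subsection $z_j$ denotes the difference of the corresponding functions \eqref{chain}. They solve \eqref{chain} together with
\begin{equation}\label{lin}
-z_{2m-1}'=z_{2m}:=c\eta,\qquad c(t)=e^{-t}\int_0^1f'(u_1+l\eta)\,dl>0\quad(t>T).
\end{equation}
The values $z_0(T),\dots,z_{m-1}(T)$ are all positive if $T_1>T_2$, and all zero if $T_1=T_2$. The functions $z_m,\dots,z_{2m-1}$ tend to zero at infinity. By uniqueness for this linear system, the zeros of $\eta$ have no finite accumulation point, and no $z_j$ vanishes on an interval. Define
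\[
\cN(z)=\sup\{n\ge0:\ (-1)^iz(\tau_i)>0\ \text{ for some }T<\tau_1<\dots<\tau_n\}.
\]

\begin{lemma}\label{rolle}
If $\eta$ has no zeros near infinity, then $\eta$ does not tend to $0$ and its zeros in $(T,\infty)$ are simple. If in addition $T_1=T_2$, then $z_m(T)\ne0$.
\end{lemma}

\begin{proof}
Let $j<m$. The derivative of $e^{a_jt}z_j$, with $a_0=0$, is a positive multiple of $z_{j+1}$, and $z_j(T)\ge0$. Suppose that $(-1)^iz_j(\tau_i)\ge0$ for $1\le i\le n$. With $\tau_0=T$, each interval $(\tau_{i-1},\tau_i)$ then contains a point where $(-1)^iz_{j+1}>0$.

Let $m\le j<2m$. For a suitable $a\ge0$, the derivative of $e^{-at}z_j$ is a negative multiple of $z_{j+1}$, and $e^{-at}z_j\to0$. Suppose that $(-1)^iz_j(\tau_i)>0$ for $1\le i\le n$. With $\tau_{n+1}=\infty$, each interval $(\tau_i,\tau_{i+1})$ contains a point where $(-1)^iz_{j+1}>0$. Thus
\[
\cN(z_0)\le\cN(z_1)\le\dots\le\cN(z_{2m})=\cN(z_0)<\infty,
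\]
and all these numbers are equal. Near infinity both $\eta$ and $\eta'$ have the weak sign $(-1)^{\cN(\eta)}$. So $|\eta|$ is eventually nondecreasing and does not tend to $0$.

For $j<m$ the argument allowed weak inequalities. A zero of $z_j$ without a change of sign would therefore give $\cN(z_{j+1})\ge\cN(z_j)+2$, which is false. If $\eta$ and $\eta'=z_1$ had a common zero, then $z_1$ would change sign there and $z_0$ would not. Hence the zeros are simple.

If $T_1=T_2$, the same equalities hold for $-\eta$. Choose the sign so that $\cN(z_m)\ge\cN(-z_m)$; then $\cN(z_m)\ge1$. If $z_m(T)=0$, the interval $(T,\tau_1)$ supplies an additional point with $z_{m+1}>0$. This gives $\cN(-z_m)=\cN(-z_{m+1})\ge\cN(z_m)+1$, a contradiction.
\end{proof}

\begin{lemma}\label{decay}
For two different solutions, it is impossible that $c\to0$ and $\eta=O(e^{-\delta t})$ with $\delta>0$.
\end{lemma}

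\begin{proof}
We use the Perron--Lettenmeyer theorem \cite[Chapter X, Section 11]{Ha}. It concerns a nonzero solution of $z'=(\mathsf A+\mathsf B(t))z$, with $\mathsf A$ constant and $\mathsf B$ continuous and tending to zero. It states that $t^{-1}\log|z|$ converges to the real part of an eigenvalue of $\mathsf A$, and that the components of $z$ belonging to eigenvalues with other real parts are $o(|z|)$.

Apply it to $z=(z_0,\dots,z_{2m-1})$. This vector decays exponentially, since $\eta$ solves a scalar linear equation with bounded coefficients. The negative eigenvalues $-a_j$ of the limiting system are simple, and their eigenvectors have nonzero first component. Hence $\eta$ has no zeros near infinity. This contradicts Lemma~\ref{rolle}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curve}]
Existence is given by Lemma~\ref{exist}. For a regular solution $q=O(e^{-t})$, so $u(\infty)-u(t)=O(e^{-t/m})$. Lemma~\ref{decay} then gives uniqueness. From $\alpha=\int_T^\infty z_m$ we obtain $cf(0)e^{-T}\le\alpha\le f(\alpha)e^{-T}$. Hence $\lambda(\alpha)\to0$ as $\alpha\to0$. The bounds in the proof of Lemma~\ref{exist} are locally uniform in $\alpha$, so compactness and uniqueness give continuity. These arguments use only $(f_1)$.
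\end{proof}

\begin{lemma}\label{many}
Let $\beta>1/2$ and let $u_*$ be a singular solution. As functions of $t$, $u_\alpha$ and $u_*$ have a number of intersections which tends to infinity with $\alpha$.
\end{lemma}

\begin{proof}
Let $L=L(\alpha)\to\infty$ be as in Section~\ref{S23}, and put $\sigma=\log(t/L)$. We consider $u_\alpha$ on fixed bounded intervals of $\sigma\le0$. In this proof $o(1)$ refers to $\alpha\to\infty$.

We first bound $E$ from below. Since $q\le he^{-t^{1/3}}$ beyond $L$, we have $P(L)\to-1$. So $E(L)\ge c$ by \eqref{equiv}. From \eqref{c1} and $\mu\le Ch$, the integral $\int e^y\,d\sigma$ is bounded on each fixed interval. Also $S\le CV+Ce^y\log t$. Therefore \eqref{equiv} and \eqref{dE} give $\dot E\le CE+\rho$, where $\int|\rho|\,d\sigma=o(1)$. By Gronwall's inequality,
\begin{equation}\label{Elow}
E\ge ce^{C\sigma}-o(1).
\end{equation}
By Lemma~\ref{term}(b), there is $\sigma_0<0$ such that $|P|\le1/2$ on every fixed bounded interval of $\sigma\le\sigma_0$, once $\alpha$ is large.

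Let $J\subset(-\infty,\sigma_0]$ be a closed interval of length $4$. We claim that, for large $\alpha$, $y$ takes on $J$ a value below $-1$ and a value above $1$. The correction of $u_*$ tends to zero and there are infinitely many disjoint such intervals, so the claim proves the lemma.

Suppose that $y\ge-1$ on $J$ along a sequence. Then $\xi\to0$ uniformly and $\int_JS/t\,d\sigma\to0$. Also $X/h^2\le C\bar q/h$, and $\int_J\bar q/h\,d\sigma\to0$ because $d\sigma=dt/t$ and $\mu\le Ch$. Integrating \eqref{vir} gives $\int_JP^2\,d\sigma\to0$. Hence $\int_JE\,d\sigma\to0$, contrary to \eqref{Elow}.

Suppose next that $y\le1$ on $J$ along a sequence. By \eqref{sys}, a subsequence of $(\xi,P)$ converges uniformly to a Lipschitz pair with $\xi\le0$ and $d\xi/d\sigma=P-\gamma\xi$. In the interior of $J$ we have $X/h^2\to0$, so $E$ converges to
\[
\tfrac12P^2+\beta|\xi|-\theta P\xi+\tfrac12\theta(\beta-\gamma)\xi^2 .
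\]
This limit is positive by \eqref{Elow}. An interior zero of $\xi$ would be a maximum, forcing $P=0$ and making the limit vanish. Hence $\xi<0$ in the interior. There $y\to-\infty$, and \eqref{sys} gives $dP/d\sigma=\beta(1+P)\ge\beta/2$. So $P$ increases by at least $2\beta>1$ over $J$. This contradicts $|P|\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(iii)]
Let $T_\alpha$ and $T_*$ be the left endpoints of $u_\alpha$ and $u_*$. Suppose that $T_\alpha\ge T_*$ for all $\alpha\ge\alpha_0$, and put $\eta_\alpha=u_*-u_\alpha$ on $[T_\alpha,\infty)$. This function tends to infinity, locally uniformly in $\alpha$, so Lemma~\ref{rolle} applies. We show that $\cN(\eta_\alpha)$ is locally constant.

If $T_\alpha>T_*$, this follows from $\eta_\alpha(T_\alpha)>0$ and the simplicity of the zeros. If $T_\alpha=T_*$, choose $\delta>0$ such that $z_m\ne0$ on $[T_*,T_*+\delta]$. Then $\eta_\alpha(T_*+\delta)$ has the sign of $z_m$. Both facts persist for nearby $\alpha'$. Apply the first step in the proof of Lemma~\ref{rolle} on $(T_{\alpha'},T_*+\delta]$. It shows that this interval contributes $0$ to $\cN(\eta_{\alpha'})$ if $z_m>0$, and $1$ if $z_m<0$. The remaining zeros are simple and persist.

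Thus $\cN(\eta_\alpha)$ is constant on $[\alpha_0,\infty)$, so the number of zeros is bounded. This contradicts Lemma~\ref{many}. If $T_\alpha\le T_*$ for all large $\alpha$, the same argument applies to $u_\alpha-u_*$ on $[T_*,\infty)$. Hence $\lambda(\alpha)-\lambda_*$ takes both signs for arbitrarily large $\alpha$. The multiplicity statements follow from the intermediate value theorem.
\end{proof}

\subsection{Uniqueness of the singular solution}

We need one more coefficient estimate. Suppose that $s(t)=\phi+o(h)$ and $s'=\phi'+o(h/t)$. Then $H(s)=h(1+o(1/t))$ by Lemma~\ref{coef}, so $w=-\log F(s(t))$ satisfies $w'=1-(1+o(1))/t$. Since $f'=(1-b)e^w$, we obtain
\begin{equation}\label{fp}
e^{-t}f'(s(t))\simeq\frac\beta t,\qquad \frac d{dt}\log\big(e^{-t}f'(s(t))\big)\simeq-\frac1t .
\end{equation}

\begin{lemma}\label{better}
Assume $(f_*)$. A solution satisfying \eqref{small} has $u'=\phi'+o(h/t)$.
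\end{lemma}

\begin{proof}
Define $\psi$ by $-\log F(\psi)=w_1:=t+\log b(t)$. Then $\psi=\phi+o(h)$ and $\psi'=\phi'+o(h/t)$. Moreover,
\[
-\psi''=\vartheta\,e^{-t}f(\psi),\qquad \vartheta=\frac{b(w_1)(w_1')^2-w_1''}{b(t)} .
\]
By $(f_2)$ and $(f_*)$, $\vartheta=1+O(t^{-1}\log t)$ and $\vartheta'=O(t^{-2}\log t)$. Define $\chi$ by $f(\chi)=\vartheta f(\psi)$. Near $\phi$, the function $f'/f=(1-b)/H$ is asymptotic to $1/h$ and has logarithmic derivative $O(1/(th))$. Hence $\chi-\psi=O(ht^{-1}\log t)$ and $\chi'-\psi'=O(ht^{-2}\log t)$.

By \eqref{small}, $q'/q=u'f'(u)/f(u)-1=o(t^{-1/2})$. Differentiating the convolution in \eqref{R} therefore gives $R'=o(ht^{-3/2})$. Put
\[
v=u-\chi,\qquad Z=\mu-\psi',\qquad Q(t,v)=\int_0^v(v-z)e^{-t}f'(\chi+z)\,dz .
\]
Then $v=o(h)$, $Z=o(ht^{-1/2})$, and
\[
Z'=-Q_v,\qquad v'=Z+\rho,\qquad \rho=R'+\psi'-\chi'=o(ht^{-3/2}).
\]
By \eqref{fp}, along the solution $Q=(\beta+o(1))v^2/(2t)$ and $Q_t=-(1+o(1))Q/t$. Thus $\mathcal G=t(Z^2/2+Q)=o(h^2)$ satisfies
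\[
\mathcal G'=Z^2/2+o(Q)+tQ_v\rho\ge-o(\mathcal G/t)-C|\rho|\sqrt{\mathcal G}.
\]
It follows that $(t^{\beta/2}\sqrt{\mathcal G})'\ge-Ct^{\beta/2}|\rho|$ almost everywhere for large $t$. Since $t^{\beta/2}h$ decreases to zero, integration from infinity gives $\sqrt{\mathcal G}=o(ht^{-1/2})$. Hence $Z=o(h/t)$, and $u'=\psi'+Z+R'=\phi'+o(h/t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(iv)]
Suppose that $u_1,u_2$ are different singular solutions, and let $\eta$ and $c$ be as in \eqref{lin}. Both solutions satisfy \eqref{small}. By Lemma~\ref{better} and \eqref{fp}, $c\simeq\beta/t$ and $c'<0$ for large $t$. Put $v=A\eta$ and $\rho=\eta-v$. Then $v''=-cv-c\rho$, and $Y=(v^2+(v')^2/c)^{1/2}$ tends to zero. Moreover,
\[
(Y^2)'=-2v'\rho-\frac{c'}{c^2}(v')^2\ge-2\sqrt c\,|\rho|\,Y .
\]
Therefore
\begin{equation}\label{eta}
|\eta(t)|\le Y(t)+|\rho(t)|\le C\int_t^\infty\tau^{-1/2}|\rho(\tau)|\,d\tau+|\rho(t)| .
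\end{equation}
Let $\Theta(t)=\sup_{\tau\ge t}|\eta(\tau)|$, extended as a constant for $t<T$. Put $\bar\Theta(t)=\int_0^\infty e^{-\tau/m}\Theta(t-\tau)\,d\tau$. Both functions are nonincreasing, and $\Theta\le\bar\Theta$. Subtracting the two representations \eqref{R} gives $|\rho|\le C\bar\Theta/t+Ce^{-t/(2m)}$. By \eqref{eta},
\[
\Theta(t)\le Ct^{-1/2}\bar\Theta(t)+Ce^{-t/(2m)}.
\]
Let $\Lambda(t)=\sup_{\tau\le t}e^{\tau/(2m)}\Theta(\tau)$, which is finite. Since $e^{t/(2m)}\bar\Theta(t)\le2m\Lambda(t)$, we get $e^{t/(2m)}\Theta(t)\le\Lambda(t)/2+C$ for large $t$. So $\Lambda$ is bounded and $\eta=O(e^{-t/(2m)})$. This contradicts Lemma~\ref{decay}. The singular solution is therefore unique, and convergence follows from (ii).
\end{proof}

\section{Exponentials of powers and iterated exponentials}\label{S3}

A logarithmico-exponential function is one built from $s$ and real constants by finitely many arithmetic operations, exponentials and logarithms. For such functions a single limit implies both $(f_2)$ and $(f_*)$.

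\begin{proposition}\label{hardy}
Let $f$ satisfy $(f_1)$. Suppose that $\Gamma=\log f$ is logarithmico-exponential near infinity and that $\Gamma\Gamma''/(\Gamma')^2\to\beta\in(0,1]$. Then $(f_2)$ holds with this $\beta$, and $(f_*)$ holds.
\end{proposition}

\begin{proof}
The function $\Gamma$ is eventually convex and increasing, so $f'\to\infty$. Differentiating $1/f'-F$ gives
\[
b=f'(s)\int_s^\infty\frac{\Gamma''}{(\Gamma')^2f}\,d\tau .
\]
Since $\Gamma''/(\Gamma')^2\to0$, we have $b=o(f'F)$, and so $f'F\to1$. Then $dw/ds\simeq\Gamma'$ and $w\simeq\Gamma$. Also $(F/\Gamma)'\simeq-1/(\Gamma f)$. Hence $b\simeq\beta f'F/\Gamma\simeq\beta/w$.

Logarithmico-exponential germs lie in a Hardy field. A Hardy field can be enlarged by antiderivatives and logarithms, and each of its elements has a limit in $[-\infty,\infty]$; see \cite{Ro}. We may thus assume that the field contains $F$ and $w$. It is closed under $d/dw=H\,d/ds$. Therefore $w^{j+1}b^{(j)}(w)$ has a limit for every $j$. Repeated use of l'H\^opital's rule identifies this limit as $(-1)^jj!\,\beta$.
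\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition $(f_1)$ is immediate in both cases. For $\Gamma=s^p$, the quotient in Proposition~\ref{hardy} equals $1-1/p>1/2$. For an iterated exponential, write $\Gamma=e^{\Gamma_1}$, where $\Gamma_1$ is $s$ or an iterate of the exponential. The quotient is then $1+\Gamma_1''/(\Gamma_1')^2\to1$. Theorem~\ref{T2} applies.
\end{proof}

Since $f'F\to1$, the first relation in \eqref{asy} is equivalent to $f'(u_*)\simeq\beta e^t/t$, with $t$ given by \eqref{var} and $\lambda=\lambda_*$. For $f(s)=e^{s^p}$ with any $p>1$, the solution of Theorem~\ref{T1} thus satisfies
\[
u_*^p=t-\Big(2-\frac1p\Big)\log t+\log\frac{p-1}{p^2}+o(1).
\]
For $f(s)=e^{e^s}$ it satisfies $e^{u_*}=t-2\log t+o(1)$.

\end{document}
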